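\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rstr}{{\upharpoonright}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ACWO}{\mathsf{AC}_{\mathsf{WO}}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\WPP}{\mathsf{WPP}}
\newcommand{\CB}{\mathsf{CB}^\ast}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\les}{\leqslant^\ast}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\OD}{OD}

\title{When Surjective Cardinals Form a Cardinal Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Shen answered a question of Truss by showing that $\ZF+\DC_\kappa$ does not prove that surjective cardinals form a cardinal algebra. We determine when they do form one. Assume either $\DC_{\omega_1}$, or $\DC$ together with a well-ordering of the reals. Then surjective cardinals form a cardinal algebra if and only if $\mathfrak{b}\les\mathfrak{a}$ always implies that $\mathfrak{a}=^\ast\mathfrak{b}+\mathfrak{c}$ for some $\mathfrak{c}$. The same proof shows that, under either assumption, the weak partition principle, the dual Cantor--Bernstein theorem and the partition principle are equivalent. We also show that Truss's question is undecided by $\ZF+\DC_\kappa$ together with choice for all well-ordered families and the failure of the weak partition principle.
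\end{abstract}

\maketitle

\section{Introduction and definitions}

Tarski's cardinal algebras \cite{Tarski} isolate the part of cardinal arithmetic that needs only countable choice. A cardinal algebra has a zero, a binary sum and a sum of $\omega$-sequences. These obey five elementary postulates I--V (closure, associativity, commutativity and the law of zero) and the following two.
\begin{description}
\item[VI (Refinement)] Whenever $a+b=\sum_nc_n$, one can write $c_n=a_n+b_n$ for all $n$ in such a way that $a=\sum_na_n$ and $b=\sum_nb_n$.
\item[VII (Remainder)] Whenever $a_n=a_{n+1}+b_n$ for all $n$, some $r$ satisfies $a_m=r+\sum_{n\geqslant m}b_n$ for all $m$.
\end{description}
We shall also need two of their consequences.
\begin{description}
\item[VI$'$ (Finite refinement)] Whenever $a+b=c_0+c_1$, one can write $c_i=a_i+b_i$ ($i<2$) in such a way that $a=a_0+a_1$ and $b=b_0+b_1$.
\item[VIII (Approximate cancellation)] Whenever $a+c=b+c$, one can write $a=a'+d$ and $b=b'+d$ with $a'+c=b'+c=c$.
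\end{description}

We work in $\ZF$. The notations $A\approx B$, $A\leqslant B$ and $A\les B$ mean, respectively, that there is a bijection between $A$ and $B$, an injection of $A$ into $B$, and a partial surjection from $B$ onto $A$. We write $A\approx^\ast B$ if $A\les B\les A$, and $=^\ast$ for the corresponding relation on cardinals. The \emph{surjective cardinals} are the $\approx^\ast$-classes, reduced to sets by Scott's trick. Sums of sets are disjoint unions, and $NA$ stands for $N\times A$ when $N\leqslant\omega$. As usual, $\DC_\kappa$ is dependent choice of length $\kappa$, $\DC$ is $\DC_\omega$, and $\ACWO$ is choice for well-ordered families.

Truss \cite{Truss1984} proved VI$'$ and VIII for surjective cardinals and asked whether they form a cardinal algebra. Jin and Shen \cite{JS} proved VII from countable choice, so that only VI is in question. They then showed that, for any fixed aleph $\kappa$, VI can fail in a model of $\ZF+\DC_\kappa$. Their counterexample comes from a well-ordered family of pairs without a choice function. It leaves open what VI amounts to, and whether $\ACWO$ is enough to prove it. We answer these questions using the following principles.
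\begin{description}
\item[$\SP$ (Summand principle)] If $Y\les X$, then $X\approx^\ast Y+Z$ for some $Z$.
\item[$\SP_\omega$] If $Y\les X$, then there are sets $Y_n,Z_n$ ($n\in\omega$) with $Y\approx^\ast\sum_nY_n$ and $X\approx^\ast Y_n+Z_n$ for all $n$.
\item[$\mathsf H$] Either $\DC_{\omega_1}$ holds or the reals can be well-ordered.
\end{description}
Our main result (Theorem~\ref{main}) is that, in $\ZF+\DC+\mathsf H$, \emph{surjective cardinals form a cardinal algebra if and only if $\SP$ holds, and if and only if $\SP_\omega$ holds}. In particular, this gives the exact strength of Truss's statement over $\ZF+\DC_\kappa$ for every uncountable $\kappa$.

The proof applies to ordinary cardinals as well. Consider the following three classical principles, studied by Banaschewski and Moore \cite{BM} and Higasikawa \cite{Hig}.
\begin{description}
\item[$\PP$ (Partition principle)] If $Y\les X$, then $Y\leqslant X$.
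\item[$\CB$ (Dual Cantor--Bernstein theorem)] If $X\approx^\ast Y$, then $X\approx Y$.
\item[$\WPP$ (Weak partition principle)] If $X\leqslant Y\les X$, then $X\approx Y$.
\end{description}
Each implies the next. Moreover, $\WPP$ implies $\ACWO$ \cite{Hig}, which implies $\DC$ by a theorem of Jensen \cite[Theorem~8.2]{Jech1973}. A recent preprint of OpenAI \cite{OpenAI} shows that $\PP$ does not imply the axiom of choice. As far as we know, it is open whether either of the implications $\PP\Rightarrow\CB\Rightarrow\WPP$ can be reversed. We show that \emph{both can be reversed in $\ZF+\mathsf H$} (Theorem~\ref{pp}). We have not been able to remove $\mathsf H$ from this result or from the main one.

In the model of \cite{OpenAI}, surjective cardinals form a cardinal algebra for the trivial reason that they coincide with cardinals. We show that \emph{both answers to Truss's question are consistent with $\ZF+\DC_\kappa+\ACWO+\neg\WPP$} (Theorem~\ref{ind}). One half of this strengthens \cite[Theorem~3.5]{JS}. The other half shows that surjective cardinals can form a cardinal algebra while differing from cardinals.

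Section~\ref{laws} collects the algebra we need. Section~\ref{char} proves the two equivalence theorems, Section~\ref{models} constructs the models, and the last section discusses what remains open.

\section{Summands obey the usual laws}\label{laws}

Throughout this section and the next we assume $\DC$, and we treat two cases at once. \emph{The symbol $\sim$ denotes either $\approx^\ast$ or $\approx$; in the second case we also assume $\WPP$.} The letters $a,b,c,\dots$ denote $\sim$-classes.

\begin{definition}
We write $a\preceq b$ if $a+c=b$ for some $c$, and $d\ll c$ if $c+d=c$. The same notation is used for sets representing these classes.
\end{definition}

Clearly $A\leqslant B$ implies $A\preceq B$, which implies $A\les B$. Furthermore,
\begin{equation}\label{anti}
\text{if $A\preceq B$ and $B\les A$, then $A\sim B$.}
\end{equation}
This is trivial for $\approx^\ast$, and is $\WPP$ for $\approx$. In particular, $\preceq$ is a partial order on $\sim$-classes. Countable sums are well defined and may be rearranged freely.

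Postulates VI$'$, VII and VIII hold for $\sim$-classes. For $\approx$ this is classical \cite{Tarski}; for $\approx^\ast$ see \cite[Theorem~2.7]{Truss1984} and \cite[Theorem~2.11]{JS}. We also use the following lemma of Truss \cite[Lemma~2.3]{Truss1984}, reproved as \cite[Lemma~2.5]{JS}. It is trivial for $\approx$.

\begin{lemma}\label{truss}
If $A+B\sim C$, then there are partitions $A=A'\cup P$, $B=B'\cup Q$ and $C=\tilde A\cup\tilde B$ such that $\tilde A\sim A'$, $\tilde B\sim B'$, $Q\ll A'$ and $P\ll B'$.
\end{lemma}

\begin{lemma}\label{sets}
\leavevmode
\begin{enumerate}
\item If $A\preceq B+C$, then $A$ can be partitioned into sets $A_1\preceq B$ and $A_2\preceq C$.
\item If $A\preceq B$, then $A$ can be partitioned into a set that is $\sim$-equivalent to a subset of $B$ and a set $P\ll B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), VI$'$ gives $B_1+C_1\sim A$ with $B_1\preceq B$ and $C_1\preceq C$; apply Lemma~\ref{truss} to this equivalence. For (2), apply it to an equivalence $A+C\sim B$.
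\end{proof}

Laws such as those in the next two lemmas go back to Tarski \cite{Tarski} and, in the absence of VI, to Bhaskara Rao and Shortt \cite{Rao} and Wehrung \cite{Wehrung}. We claim no novelty for them, and give proofs to make clear that $\DC$ suffices.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item If $d'\preceq d\ll c\preceq c'$, then $d'\ll c'$.
\item $d\ll c$ if and only if $\omega d\preceq c$. If $d_n\ll c$ for all $n$, then $\sum_nd_n\ll c$.
\item If $a+c\preceq b+c$, then $a\preceq b+d$ for some $d\ll c$.
\item If $d\ll a+b$, then $d=d_1+d_2$ with $d_1\ll a$ and $d_2\ll b$. Hence $d\ll Nc$ implies $d\ll c$ for finite $N$.
\item If $a_0+\dots+a_n\preceq b$ for all $n$, then $\sum_na_n\preceq b$.
\item If $a\preceq2b$, then $a=c+a'$ with $a'\preceq c\preceq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $c\preceq c+d'\preceq c+d=c$, and $c$ is a summand of $c'$.

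(2) Suppose that $d_n\ll c$ for all $n$. Apply VII to the constant sequence $c$ and a sequence listing each $d_n$ infinitely often. This gives $\omega\sum_nd_n\preceq c$. Both claims follow, since $e\ll\omega e$ for every $e$.

(3) Write $(a+e)+c=b+c$ and apply VIII.

(4) Applying (3) to $(d+a)+b\preceq a+b$ gives $d+a\preceq e+a$ with $e\ll b$. Applying it again gives $d\preceq e'+e$ with $e'\ll a$. Now use VI$'$.

(5) We choose $b_n$ recursively so that $b_0=b$, $b_n=a_n+b_{n+1}$, and $a_n+\dots+a_j\preceq b_n$ for all $j\geqslant n$. Given $b_n$, write $b_n=a_n+b'$. For $j>n$, (3) gives $a_{n+1}+\dots+a_j\preceq b'+d_j$ with $d_j\ll a_n$. By (2), we may take $b_{n+1}=b'+\sum_jd_j$. Now use VII.

(6) By VI$'$, $a=a_1+a_2$ with $a_1,a_2\preceq b$. Write $b=a_1+b_1$, and then $a_2=a'+t$ with $a'\preceq a_1$ and $t\preceq b_1$. Take $c=a_1+t$.
\end{proof}

Parts (1), (2) and the second sentence of (4) will be used without comment.

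\begin{lemma}\label{cancel}
\leavevmode
\begin{enumerate}
\item If $2^ja\preceq2^jb$ for some $j\in\omega$, then $a\preceq b$.
\item If $Na\preceq(N+1)b$ for all $N\in\omega$, then $a\preceq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we start from $a_0=a$ and $b_0=b$, and recursively split
\[
a_n=c_n+a_{n+1},\qquad b_n=c_n+b_{n+1}.
\]
By VII, we then have $\sum_nc_n\preceq b$ and $a=r+\sum_nc_n$, where $r\preceq a_n$ for all $n$. It will suffice to show that $r\ll b$.

(1) We may assume $j=1$. We maintain $2a_n\preceq2b_n$. By Lemma~\ref{basic}(6), write $a_n=c_n+a_{n+1}$ and $b_n=c_n+b'$ with $a_{n+1}\preceq c_n$. By Lemma~\ref{basic}(3), $2a_{n+1}\preceq2b'+d$ for some $d\ll c_n$. Put $b_{n+1}=b'+d$. In the end, $\omega r\preceq\sum_nc_n\preceq b$.

(2) We maintain $Na_n\preceq Nb_n+b$ for all $N$. Let $A$ represent $a_n$, and take $N=2^{n+2}$. By Lemma~\ref{sets}(1), partition $N\times A$ into $S\preceq Nb_n$ and $T\preceq b$. Let $s$ be the class of the set of those $z\in A$ that have at least $N/2$ of their copies in $S$, and let $t_n$ be the class of the rest of $A$. Then $2^{n+1}s\preceq2^{n+2}b_n$ and $2^{n+1}t_n\preceq b$. By (1), $s\preceq2b_n$. So we can write $s=c_n+s'$ and $b_n=c_n+b_{n+1}$ with $s'\preceq c_n$. Put $a_{n+1}=s'+t_n$. For each $N$, Lemma~\ref{basic}(3) gives $Na_{n+1}\preceq Nb_{n+1}+b+d$ with $d\ll c_n\preceq b$, so the recursion can continue.

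For each $j$ we have $2^{j+1}\sum_{n\leqslant j}t_n\preceq\sum_{n\leqslant j}2^{j-n}b\preceq2^{j+1}b$. By (1) and Lemma~\ref{basic}(5), $\sum_nt_n\preceq b$. Since $r\preceq c_n+t_n$ for all $n$, we get $\omega r\preceq2b$, and so $r\ll b$.
\end{proof}

The last lemma of this section turns a comparison with fractional weights into a genuine one.

\begin{lemma}\label{round}
Let $\langle C_i,k_i\rangle_{i\in I}$ be a well-ordered family of sets $C_i$ and natural numbers $k_i$. Suppose that the load
\[
m(z)=\sum_{i\,:\,z\in C_i}2^{-k_i}
\]
is at most $1$ for every $z$. For a set $S$, let $S^{(k)}=\sum_{i:k_i=k}(S\cap C_i)$. If $m=1$ on $S$ and $S^{(k)}\preceq T^{(k)}$ for all $k$, then $S\preceq T$.
\end{lemma}
\begin{proof}
Fix $N$. Let $m_j(z)$ be the sum of the terms of $m(z)$ with $k_i\leqslant j$, and let $S_j=\{z\in S\mid m_j(z)\geqslant N/(N+1)\}$. These sets increase to $S$. The set $\sum_{k\leqslant j}2^{j-k}S^{(k)}$ has exactly $2^jm_j(z)$ elements over each $z\in S$, and they are canonically ordered. The same is true of $T$. Hence
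\[
2^jNS_j\leqslant(N+1)\sum_{k\leqslant j}2^{j-k}S^{(k)}\preceq(N+1)\sum_{k\leqslant j}2^{j-k}T^{(k)}\leqslant2^j(N+1)T.
\]
By Lemma~\ref{cancel}(1), $NS_j\preceq(N+1)T$ for all $j$. By Lemma~\ref{basic}(5), $NS\preceq(N+1)T$. Now apply Lemma~\ref{cancel}(2).
\end{proof}

\section{Refinement holds exactly when images are summands}\label{char}

We begin with the two implications that do not need $\mathsf H$.

\begin{lemma}\label{easy1}
$\SP$ implies VI for surjective cardinals.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{move}
\text{if $x\ll\textstyle\sum_nb_n$, then $b_n=x_n+b_n'$ with $\sum_nx_n=x$ and $\sum_nb_n'=\sum_nb_n$.}
\end{equation}
Choose representatives $X$ and $B_n$. A partial surjection from $\sum_nB_n$ onto $\omega\times X$ gives a partition of $\omega\times X$ into sets $W_n\les B_n$. By $\SP$, $B_n\approx^\ast W_n+Z_n$ for some $Z_n$. The sets $X_n=W_n\cap(\{0\}\times X)$ and $B_n'=(W_n\setminus X_n)+Z_n$ are as required, because $\sum_nB_n'\approx\omega X+\sum_nZ_n\approx^\ast\sum_nB_n$.

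Now let $a+b=\sum_nc_n$. Starting from $a^0=a$ and $b^0=b$, use VI$'$ repeatedly to obtain
\[
c_n=a_n+b_n,\quad a^n=a_n+a^{n+1},\quad b^n=b_n+b^{n+1},\quad a^{n+1}+b^{n+1}=\sum_{k>n}c_k.
\]
Let $p=\sum_na_n$ and $q=\sum_nb_n$. By VII, $a=p+r$ and $b=q+r'$ for some $r,r'$. Since $a+b=p+q$, we have $r,r'\ll p+q$. By Lemma~\ref{basic}(4), it follows that $a=p+x$ and $b=q+y$ with $x\ll q$ and $y\ll p$. By \eqref{move}, write $b_n=x_n+b_n'$ and $a_n=y_n+a_n'$, where the four sequences $x_n,b_n',y_n,a_n'$ have sums $x,q,y,p$. Then $c_n=(a_n'+x_n)+(b_n'+y_n)$ is the required refinement.
\end{proof}

Consider the following statement, which is $\SP_\omega$ when $\sim$ is $\approx^\ast$.
\begin{equation}\label{sigma}\tag{$\sigma$}
\text{If $Y\les X$, then $Y\sim\textstyle\sum_nY_n$ for some sets $Y_n\preceq X$ ($n\in\omega$).}
\end{equation}

\begin{lemma}\label{easy2}
If $\sim$-classes satisfy VI, then \eqref{sigma} holds.
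\end{lemma}
\begin{proof}
If $Y\les X$, then $Y+\omega X\les\omega X$. So $Y+\omega X\sim\sum_nX$ by \eqref{anti}, and VI applies.
\end{proof}

The real work is to pass from \eqref{sigma} to $Y\preceq X$. One difficulty is that the pieces $Y_n$ need not be subsets of $Y$, and the next lemma deals with this.

\begin{lemma}\label{cover}
Assume \eqref{sigma}. If $D\les E$, then there are sets $A_n\subseteq E$ and $B_n\subseteq D$ such that $A_n\sim B_n$ for all $n\in\omega$ and $D\setminus\bigcup_nB_n\ll D+E$.
\end{lemma}
\begin{proof}
Write $D\sim\sum_nD_n$ with $D_n\preceq E$. By Lemma~\ref{sets}(2), for each $j$ there are $C_j\subseteq D$ and $P_j\ll D$ with $D_0+\dots+D_j\sim C_j+P_j$. Let $C=\bigcup_jC_j$ and $P=\sum_jP_j$, so that $P\ll D$. By Lemma~\ref{basic}(5), $(D\setminus C)+C\sim D\preceq P+C$. By Lemma~\ref{basic}(3), $D\setminus C\preceq P+P'$ for some $P'\ll C$. Hence $D\setminus C\ll D$.

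Since $C_j\preceq(j+1)E$, Lemma~\ref{sets} partitions $C_j$ into finitely many sets, each of which is either $\sim$-equivalent to a subset of $E$ or $\ll E$. Let the $B_n$ list the pieces of the first kind, for all $j$, adding empty sets if necessary.
\end{proof}

For the next three lemmas, we assume \eqref{sigma} and fix disjoint sets $X,Y$ and a partial surjection $f:X\to Y$. Let $\Omega=X\cup Y$.

\begin{definition}
A \emph{link} is a quadruple $\langle A,B,u,v\rangle$, where $A\subseteq X$, $B\subseteq Y$, and $u:A\to B$ and $v:B\to A$ are partial surjections. When $\sim$ is $\approx$, we require $u$ and $v$ to be mutually inverse bijections. We call $A,B$ the \emph{sides} and $u,v$ the \emph{maps} of the link.

If $\cF$ is a set of partial functions on $\Omega$, then $\cF^\ast$ is the set of their finite compositions, including the identity. A set $U\subseteq\Omega$ is \emph{$\cF$-stable} if $w^{-1}[U]\subseteq U$ for all $w\in\cF$. A set $R\subseteq\Omega$ is \emph{settled} if $R\les R\cap X$.
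\end{definition}

Intersections of $\cF$-stable sets are $\cF$-stable. Let $U$ be $\cF$-stable. A link whose maps are in $\cF$ restricts to a link with sides $A\cap U$ and $B\cap U$, and if $f\in\cF$, then $Y\cap U\les X\cap U$. If $R$ is settled, then $R\cap Y\preceq R\cap X$ by \eqref{anti}. A disjoint union of settled sets is settled, provided that witnessing surjections have been chosen. Thus
\begin{equation}\label{goal}
\text{if $\Omega\setminus U$ is settled and $Y\cap U\preceq X\cap U$, then $Y\preceq X$.}
\end{equation}

We make one further assumption for these three lemmas, to be removed in Lemma~\ref{key}: \emph{$Y=\bigcup_{i\in\omega}Y_i$, where each $Y_i$ is a side of a given link, with other side $X_i$.} We call these the \emph{initial links}. As in \cite{JS}, ``explicitly'' means definably from the given data, with no further choices.

\begin{lemma}\label{tower}
Let $\cF$ be countable, with a given enumeration, and let $U$ be $\cF$-stable.
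\begin{enumerate}
\item Suppose that $h$ is a function, and that $T_n\subseteq U$ \textup{($n\in\omega$)} are pairwise disjoint sets with $T_n\subseteq h[T_{n+1}]$ and $T_{n+1}\subseteq X$. Then we can explicitly define a set $R$ with $T_0\subseteq R\subseteq U$ such that $U\setminus R$ is $\cF$-stable, together with a surjection witnessing that $R$ is settled.
\item If $P\subseteq Y\cap U$ and $P\ll X\cap U$, then there is a settled set $R$ with $P\subseteq R\subseteq U$ such that $U\setminus R$ is $\cF$-stable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Enumerate $\cF^\ast$ as $\langle w_j\rangle_{j\in\omega}$, and let $R=U\cap\bigcup_{j,n}w_j[T_n]$. Then $U\setminus R$ is $\cF$-stable. Fix an injection $e:\omega\times\omega\to\omega$ with $e(j,n)>n$. The function $w_j\circ h^{e(j,n)-n}$ maps $T_{e(j,n)}$ onto a superset of $w_j[T_n]$. The sets $T_{e(j,n)}$ are pairwise disjoint subsets of $R\cap X$, so these functions induce a partial surjection from $R\cap X$ onto $R$.

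(2) Let $h$ be a partial surjection from $X\cap U$ onto $(X\cap U)\cup P$. Apply (1) to the sets $T_n=h^{-n}[P]$, which are pairwise disjoint because $P\cap\dom(h)=\varnothing$.
\end{proof}

The next lemma is the heart of the article. We give links fractional weights, so that countably many overlapping links can be added at each stage without overloading any point.

\begin{lemma}\label{long}
If $\DC_{\omega_1}$ holds, then $Y\preceq X$.
\end{lemma}
\begin{proof}
By recursion on $\alpha<\omega_1$, we choose a decreasing sequence of sets $U_\alpha\subseteq\Omega$, links with sides $A_{\alpha,n},B_{\alpha,n}\subseteq U_\alpha$ ($n\in\omega$), and natural numbers $k_{\alpha,n}$. We take $U_0=\Omega$, and intersections at limit stages. Let $\cF_\alpha$ be the countable set consisting of $f$, the maps of the initial links, and the maps of the links chosen before stage $\alpha$. Let $m_\alpha(z)$ be the sum of the numbers $2^{-k_{\beta,n}}$ over all $\beta<\alpha$ and $n\in\omega$ with $z\in A_{\beta,n}\cup B_{\beta,n}$. We require the following.
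\begin{enumerate}
\item[(a)] $U_\alpha$ is $\cF_\alpha$-stable, and $m_\alpha\leqslant1$ on $\Omega$.
\item[(b)] $U_\alpha\setminus U_{\alpha+1}$ is settled, with a witness chosen at stage $\alpha$.
\item[(c)] Suppose that $x\in X\cap U_\alpha$, $y\in Y\cap U_{\alpha+1}$, $m_\alpha(x)<1$, $m_\alpha(y)<1$, and $y=w(x)$ for some $w\in\cF_\alpha^\ast$. Then $y\in B_{\alpha,n}$ for some $n$.
\end{enumerate}
Condition (a) is preserved at limit stages. Suppose that it holds at $\alpha$. For $i,j\in\omega$ and $w\in\cF_\alpha^\ast$, let
\begin{align*}
E_j&=\{x\in X\cap U_\alpha\mid m_\alpha(x)\leqslant1-2^{-j}\},\\
D_{i,j,w}&=\{y\in Y_i\cap U_\alpha\cap w[E_j]\mid m_\alpha(y)\leqslant1-2^{-j}\}.
\end{align*}
Apply Lemma~\ref{cover} to each of the relations $D_{i,j,w}\les E_j$. Since $Y_i\cap U_\alpha\sim X_i\cap U_\alpha$, both $D_{i,j,w}$ and $E_j$ are $\preceq X\cap U_\alpha$. So the part of $D_{i,j,w}$ left uncovered is $\ll X\cap U_\alpha$, and the same is true of the union $P$ of all these parts.

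List all the links just obtained in a single $\omega$-sequence, with sides $A_{\alpha,n},B_{\alpha,n}$. If the $n$th link came from $D_{i,j,w}$, put $k_{\alpha,n}=j+n+1$. For $z$ in a side of this link, $2^{-k_{\alpha,n}}\leqslant2^{-n-1}(1-m_\alpha(z))$. Hence $m_{\alpha+1}\leqslant1$. The new maps have domains contained in $U_\alpha$, so $U_\alpha$ is $\cF_{\alpha+1}$-stable. Lemma~\ref{tower}(2), applied to $\cF_{\alpha+1}$, $U_\alpha$ and $P$, gives a set $R$. Put $U_{\alpha+1}=U_\alpha\setminus R$. Then (a) holds at $\alpha+1$, and (b) and (c) hold at $\alpha$. By $\DC_{\omega_1}$, the recursion can be carried out.

Let $U=\bigcap_\alpha U_\alpha$, $\cF=\bigcup_\alpha\cF_\alpha$ and $m=\sup_\alpha m_\alpha$. Then $U$ is $\cF$-stable, $\Omega\setminus U$ is settled, and $m\leqslant1$. Define
\[
U^1=U\cap\{w(x)\mid w\in\cF^\ast,\ x\in X\cap U\cap\dom(w),\ m(x)<1\},\qquad U^0=U\setminus U^1,
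\]
and put $X^0=X\cap U^0$, $Y^0=Y\cap U^0$ and $Y^1=Y\cap U^1$. Clearly $U^0$ is $\cF$-stable and $m=1$ on $X^0$. We also have $m=1$ on $Y^1$. Otherwise, by (c), some $y$ would belong to $\bigcup_nB_{\alpha,n}$ for all sufficiently large $\alpha<\omega_1$. This is impossible, because $m(y)\leqslant1$ allows at most $2^k$ pairs $\langle\alpha,n\rangle$ with $y\in B_{\alpha,n}$ and $k_{\alpha,n}=k$.

We now apply Lemma~\ref{round} twice, to the family $\langle A_{\alpha,n}\cup B_{\alpha,n},k_{\alpha,n}\rangle$. By restricting the links and taking disjoint unions, we see that $(X\cap S)^{(k)}\sim(Y\cap S)^{(k)}$ for every $\cF$-stable $S$ and every $k$. Taking $S=U^0$, we get $X^0\preceq Y^0$. But $Y^0\les X^0$ by stability, so $X^0\sim Y^0$ by \eqref{anti}. Next, $m=1$ on $X^0\cup Y^1$, and
\[
(X^0\cup Y^1)^{(k)}\sim(Y^0\cup Y^1)^{(k)}=(Y\cap U)^{(k)}\sim(X\cap U)^{(k)}
\]
for every $k$. Therefore $Y\cap U\sim X^0\cup Y^1\preceq X\cap U$, and \eqref{goal} applies.
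\end{proof}

When the reals can be well-ordered, $\omega$ stages are enough.

\begin{lemma}\label{short}
If the reals can be well-ordered, then $Y\preceq X$.
\end{lemma}
\begin{proof}
There are a countable set $\mathcal L$ of links, a countable field $\mathcal B$ of subsets of $\Omega$, and a set $P\subseteq Y$ with $P\ll X$, which have the following properties. Here $\cF$ consists of $f$ and the maps of the links in $\mathcal L$.
\begin{enumerate}
\item[(a)] $\mathcal B$ contains $X$ and the sides of the links in $\mathcal L$, and is closed under preimages by members of $\cF$.
\item[(b)] If $E\in\mathcal B$, $E\subseteq X$ and $y\in f[E]\setminus P$, then some $\langle A,B,u,v\rangle\in\mathcal L$ has $A\subseteq E$ and $y\in B$.
\end{enumerate}
To obtain them, alternate $\omega$ times between closing under (a) and applying Lemma~\ref{cover} to the relations $f[E]\cap Y_i\les E$. The uncovered parts are $\ll Y_i+X\preceq2X$, and we let $P$ be their union.

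Two points lie in the same \emph{cell} if they belong to the same members of $\mathcal B$. The set of cells injects into the power set of $\mathcal B$, so we can fix a well-ordering of it. We also fix an enumeration of $\mathcal L$. By (a), a function $w\in\cF^\ast$ is either nowhere defined on a cell $\rho$, or maps all of $\rho$ into a single cell, which we denote by $w\rho$.

Given a link $\ell=\langle A,B,u,v\rangle\in\mathcal L$, put $h=v\circ u$, a partial surjection from $A$ onto $A$. Call a cell $\rho\subseteq A$ \emph{$\ell$-periodic} if $h^k\rho=\rho$ for some $k\geqslant1$. Note that $h$, and hence each of its powers, acts injectively on $\ell$-periodic cells.

We shrink $\Omega$ through $\cF$-stable sets, taking intersections at limit stages. First remove a settled set containing $P$, by Lemma~\ref{tower}(2). Then run through the pairs $\langle\ell,\rho\rangle$ such that $\rho\subseteq A$ is not $\ell$-periodic. If $U'$ is the current set, then the sets $T_n=h^{-n}[\rho\cap U']$ are pairwise disjoint subsets of $A\cap U'$ with $T_n\subseteq h[T_{n+1}]$. Remove the set given by Lemma~\ref{tower}(1); this involves no choice. We end with an $\cF$-stable set $U$ such that $\Omega\setminus U$ is settled and $U\cap P=\varnothing$. Let $\Sigma$ be the set of cells meeting $U$. For each $\ell\in\mathcal L$, every $\rho\in\Sigma$ contained in the side $A$ of $\ell$ is $\ell$-periodic.

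Fix $\ell$, and let $\tau\in\Sigma$ be contained in $B$. By stability, there is $\rho\in\Sigma$ with $u\rho=\tau$. It is unique, since $h$ is injective on $\ell$-periodic cells. Hence $u$ induces a partial surjection from $\rho\cap U$ onto $\tau\cap U$. Let $k$ be the least period of $\rho$. Any $x\in\rho\cap U$ equals $h^k(x')$ for some $x'\in A\cap U$. The cell of $x'$ is $\ell$-periodic and is sent to $\rho$ by $h^k$, so it is $\rho$. Thus $u(x')\in\tau$, and $u(x')\in U$ by stability. So $h^{k-1}\circ v$ induces a partial surjection from $\tau\cap U$ onto $\rho\cap U$. (For $\approx$ we have $k=1$, and the two maps are inverse bijections.) We have explicitly defined a link between $\rho\cap U$ and $\tau\cap U$. Join $\rho$ and $\tau$ by an edge.

In the resulting graph on $\Sigma$, each vertex has at most one neighbour for each $\ell$. So each component $O$ has an explicit enumeration, by paths from its least cell $\rho_O$. Composing along least paths gives explicit witnesses to $\rho\cap U\sim\rho_O\cap U$ for all $\rho\in O$. Let $p_O,q_O\leqslant\omega$ be the numbers of cells of $O$ contained in $X$ and in $Y$, respectively. Then
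\[
X\cap U\sim\sum_Op_O(\rho_O\cap U),\qquad Y\cap U\sim\sum_Oq_O(\rho_O\cap U).
\]
By \eqref{goal}, it remains to show that $q_O\leqslant p_O$. We may assume that $p_O$ is finite. Let $\tau\in O$ be contained in $Y$, take $y\in\tau\cap U$, and write $y=f(x)$. Then $x\in U$; let $\rho$ be its cell. If $\rho\notin O$, then some $E\in\mathcal B$ with $x\in E\subseteq X$ is disjoint from the finitely many cells of $O$ contained in $X$. By (b), $\tau$ has a neighbour contained in $E$, a contradiction. So every such $\tau$ is $f\rho$ for some $\rho\in O$ contained in $X$, and $q_O\leqslant p_O$.
\end{proof}

\begin{lemma}\label{key}
Assume $\mathsf H$ and \eqref{sigma}. For all sets $X$ and $Y$, if $Y\les X$, then $Y\preceq X$.
\end{lemma}
\begin{proof}
By \eqref{sigma} and Lemma~\ref{sets}(2), $Y\sim Y'+P$, where $P\ll X$ and $Y'$ is a countable sum of sets that are $\sim$-equivalent to subsets of $X$. We may take $Y'$ disjoint from $X$. Since $Y'\les X$, Lemma~\ref{long} or Lemma~\ref{short} gives $Y'\preceq X$. Hence $Y\preceq X+P\sim X$.
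\end{proof}

\begin{theorem}\label{main}
In $\ZF+\DC+\mathsf H$, the following are equivalent.
\begin{enumerate}
\item $\SP$ holds.
\item Surjective cardinals form a cardinal algebra.
\item $\SP_\omega$ holds.
\end{enumerate}
The implications from \textup{(1)} to \textup{(2)} and from \textup{(2)} to \textup{(3)} hold in $\ZF+\DC$.
\end{theorem}
\begin{proof}
Take $\sim$ to be $\approx^\ast$. All the postulates other than VI hold by \cite[Theorem~2.11]{JS}. Apply Lemmas~\ref{easy1}, \ref{easy2} and~\ref{key}.
\end{proof}

\begin{theorem}\label{pp}
In $\ZF+\mathsf H$, the principles $\WPP$, $\CB$ and $\PP$ are equivalent.
\end{theorem}
\begin{proof}
Assume $\WPP$. As recalled in the introduction, $\DC$ follows. So we may take $\sim$ to be $\approx$, in which case $\preceq$ is $\leqslant$. Cardinals satisfy VI, so \eqref{sigma} holds by Lemma~\ref{easy2}. The conclusion of Lemma~\ref{key} is then $\PP$.
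\end{proof}

\section{Refinement is independent of well-ordered choice}\label{models}

Let $\kappa$ be an aleph. We construct two inner models of a single forcing extension; see \cite{Jech2003} for forcing and ordinal definability. The first is an uncountable analogue of the Feferman-type models studied by Truss \cite{Truss1974}.

Start in $L$, and let $\lambda=\kappa^+$. Let $\mathbb C=2^{<\lambda}$, and let $\mathbb P$ consist of the partial functions of size less than $\lambda$ from $(\lambda^+\times2)\times\lambda$ to $2$. Let $G$ be $\mathbb P$-generic over $L$, let $K=2^\lambda$ as computed in $L[G]$, and let $c_s\in K$ ($s\in\lambda^+\times2$) be the generic functions. For $\beta<\lambda^+$, let $G_\beta$ be the part of $G$ with indices in $\beta\times2$.

We use the following standard facts. The forcing $\mathbb P$ is weakly homogeneous, ${<}\lambda$-closed and $\lambda^+$-c.c., so it preserves cardinals and $\lambda^{<\lambda}=\lambda$. Every $\lambda$-sequence of ordinals in $L[G]$ lies in some $L[G_\beta]$, and $L[G]$ is a $\mathbb P$-generic extension of $L[G_\beta]$. When $\lambda^{<\lambda}=\lambda$, every atomless ${<}\lambda$-closed forcing of size $\lambda$ is equivalent to $\mathbb C$. Consequently, $\mathbb Q\times\mathbb P$ is equivalent to $\mathbb P$ whenever $\mathbb Q$ is ${<}\lambda$-closed and has size at most $\lambda$.

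For $c\in K$, let $[c]$ be the set of functions in $K$ that differ from $c$ on a bounded set. The classes $[c_s]$ are distinct. Put
\[
\Pi=\bigl\{\{[c_{\alpha,0}],[c_{\alpha,1}]\}\bigm|\alpha<\lambda^+\bigr\},\qquad Z_0=\varnothing,\qquad Z_1=\Pi.
\]
Write $\OD(t)$ for the class of sets definable in $L[G]$ from ordinals and $t$. For $e<2$, let $\mathcal N_e$ consist of the sets that are hereditarily in $\bigcup_{c\in K}\OD(c,Z_e)$, or equivalently in $\bigcup_{\beta<\lambda^+}\OD(G_\beta,Z_e)$. Both are transitive models of $\ZF$, and $\Pi\in\mathcal N_1$.

Suppose that $\pi\in L$ is a permutation of $\lambda^+\times2$ that permutes the sets $\{\alpha\}\times2$ and fixes $\beta\times2$ pointwise, and that $p\in G$. Form a new sequence $\langle c_s'\rangle$ by overwriting $\langle c_{\pi(s)}\rangle$ with $p$. It determines a generic filter $G'$ such that
\begin{equation}\label{sym}
p\in G',\quad L[G']=L[G],\quad G'_\beta=G_\beta,\quad[c_s']=[c_{\pi(s)}]\text{ for all }s.
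\end{equation}
In particular, $G'$ gives rise to the same set $\Pi$. By the forcing theorem, a statement true in $L[G]$ about ordinals, $G_\beta$, $\Pi$ and finitely many classes $[c_s]$ therefore remains true when each $[c_s]$ is replaced by $[c_{\pi(s)}]$. We refer to this as \emph{symmetry}.

\begin{lemma}\label{choice}
Both $\mathcal N_0$ and $\mathcal N_1$ satisfy $\DC_\lambda$, $\ACWO$ and $\neg\WPP$.
\end{lemma}
\begin{proof}
The terms of a $\lambda$-sequence from $\mathcal N_e$ all lie in one class $\OD(G_\beta,Z_e)$. The sequence of their positions in the canonical well-ordering of that class lies in some $L[G_\gamma]$. So $\mathcal N_e$ is closed under $\lambda$-sequences in $L[G]$, and hence satisfies $\DC_\lambda$.

Let $\langle F_\xi\rangle_{\xi<\theta}\in\mathcal N_e\cap\OD(G_\beta,Z_e)$ be a sequence of nonempty sets, and let $\delta=\beta+\lambda$. Fix $\xi$. For some $\gamma>\beta$, some $p\in G$ forces that $F_\xi$, as given by its definition, meets $\OD(G_\gamma,Z_e)$. Choose $\pi$ as above mapping $\gamma\times2$ into $\delta\times2$. The filter $G'$ of \eqref{sym} satisfies $G'_\gamma\in L[G_\delta]$, so $F_\xi$ meets $\OD(G_\delta,Z_e)$. As $\delta$ does not depend on $\xi$, the canonical well-ordering of this class gives a choice function in $\mathcal N_e$.

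Finally, let $Q=\{[c]\mid c\in K\}$. In $\mathcal N_e$ we have $Q\les K$, and also $K\leqslant Q$, by repeating each bit unboundedly often. If $j:Q\to K$ is in $\OD(G_\beta,Z_e)$, then symmetry shows that $j([c_{\beta,0}])$ and $j([c_{\beta,1}])$ agree at every coordinate. So $j$ is not injective, and $\WPP$ fails.
\end{proof}

\begin{lemma}\label{fail}
In $\mathcal N_1$, $\SP$ fails.
\end{lemma}
\begin{proof}
Let $X=\bigcup\Pi$, so that $\Pi\les X$. Suppose that $C$ is disjoint from $\Pi$, and that $g:X\to\Pi\cup C$ and $h:\Pi\cup C\to X$ are partial surjections in $\OD(G_\beta,\Pi)$. Let $x_i=[c_{\beta,i}]$ and $y=\{x_0,x_1\}$. Symmetry gives two facts. First, if $t\in X\cup\Pi$ is not one of $x_0,x_1,y$, then none of these three lies in $\OD(G_\beta,\Pi,t)$; to see this, exchange $\beta$ with a fresh index. Second, neither $x_i$ lies in $\OD(G_\beta,\Pi,y)$.

Choose $z_i$ with $h(z_i)=x_i$. By the two facts, $z_i\notin\Pi$. So $y,z_0,z_1$ are three distinct values of $g$. By the first fact, all their preimages under $g$ lie in $\{x_0,x_1\}$, which is impossible.
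\end{proof}

In $\mathcal N_0$ we can classify all sets up to $\approx^\ast$. The plan of cutting a set into a well-ordered family of images of one fixed set is familiar, and is also used in \cite{OpenAI}. We need a large family of generic functions with well-behaved quotient forcings, and for this we adapt an idea of Schlicht \cite{Schlicht}.

Fix $\beta<\lambda^+$, and let $M=L[G_\beta]$. Call a tuple $\vec d\in K^n$ ($n=1,2$) \emph{good} if it is $\mathbb C^n$-generic over $M$ and $L[G]$ is a $\mathbb P$-generic extension of $M[\vec d\,]$. This notion is definable from $G_\beta$. The entries of a good pair are good, and prefixing members of $\mathbb C$ to the entries preserves goodness. Every member of $K$ lies in $M[d]$ for some good $d$. By homogeneity, a true statement about a good tuple, with parameters in $M$, is forced in $\mathbb C^n\times\mathbb P$ by initial segments of the tuple alone.

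\begin{lemma}\label{perfect}
There is a family $\langle d_z\rangle_{z\in K}\in\mathcal N_0$ such that $\langle d_z,d_{z'}\rangle$ is good whenever $z\neq z'$.
\end{lemma}
\begin{proof}
Let $\mathbb Q$ consist of the partial functions of size less than $\lambda$ from $\mathbb C$ to $\mathbb C\setminus\{\varnothing\}$. Write $L[G]=M[g][J]$, where $g$ is the function added by $\mathbb Q$ and $J$ is $\mathbb P$-generic over $M[g]$. Let $d_z$ be the concatenation of the sequences $g(z\rstr\eta)$ for $\eta<\lambda$. Since $g$ is coded by a member of $K$, the family is in $\mathcal N_0$.

Let $z\neq z'$. Both lie in $M[g][J_\gamma]$ for some $\gamma<\lambda^+$. Let $\mathbb P_\gamma$ be the corresponding part of $\mathbb P$, and choose $\mathbb Q\times\mathbb P_\gamma$-names $\dot z,\dot z'\in M$ for them that are forced to be distinct members of $2^\lambda$. Let $D$ be the set of conditions $\langle q,p\rangle$ for which there is a limit ordinal $\delta<\lambda$ such that:
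\begin{itemize}
\item $\langle q,p\rangle$ decides $\dot z\rstr\delta$ and $\dot z'\rstr\delta$ to be distinct sequences $t$ and $t'$;
\item $\dom(q)\subseteq2^{<\delta}$, and $\dom(q)$ contains all proper initial segments of $t$ and $t'$.
\end{itemize}
Here $\delta$ is determined by $q$. The set $D$ is dense, by an $\omega$-step closure argument using that $\lambda$ is regular and uncountable. It is also closed under unions of descending sequences of length less than $\lambda$.

Let $\varphi(q,p)\in\mathbb C^2$ be the pair of concatenations of the values of $q$ along $t$ and along $t'$. Then $\varphi$ preserves order and such unions. Since $t$ and $t'$ are distinct and not in $\dom(q)$, we can assign arbitrary values to them and then extend into $D$. So every extension of $\varphi(q,p)$ is extended by $\varphi(q',p')$ for some extension $\langle q',p'\rangle\in D$ of $\langle q,p\rangle$. That is, $\varphi$ is a projection. It follows that $\langle d_z,d_{z'}\rangle$ is $\mathbb C^2$-generic over $M$. Moreover, $M[g][J_\gamma]$ is a generic extension of $M[d_z,d_{z'}]$ by the set of conditions in $D$ that $\varphi$ sends to initial segments of $\langle d_z,d_{z'}\rangle$. This quotient is ${<}\lambda$-closed and has size at most $\lambda$, so its product with the rest of $\mathbb P$ is equivalent to $\mathbb P$.
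\end{proof}

\begin{lemma}\label{classify}
In $\mathcal N_0$, for every set $X$ there are ordinals $\mu,\nu$ such that $X$ is $\approx^\ast$-equivalent to the disjoint union of $\mu$ and $\nu\times K$.
\end{lemma}
\begin{proof}
Take $\beta$ with $X\in\OD(G_\beta)$, and use the notation above. Let $\Phi_\xi(d)$ be the $\xi$th member of $\OD(G_\beta,d)$ in its canonical well-ordering. The set $X'=X\cap\OD(G_\beta)$ is well-orderable in $\mathcal N_0$. Every $x\in X\setminus X'$ equals $\Phi_\xi(d)$ for some $\xi$ and some good $d$. Put $x$ into $X_\xi$ for the least such $\xi$, and let $I=\{\xi\mid X_\xi\neq\varnothing\}$. The map $\langle\xi,d\rangle\mapsto\Phi_\xi(d)$ shows that $X\setminus X'\les I\times K$ in $\mathcal N_0$.

For $\xi\in I$, let $s_\xi\in\mathbb C$ be $<_L$-least such that $\Phi_\xi(d)\in X_\xi$ for all good $d\supseteq s_\xi$. It exists by the forcing theorem. We claim that $\Phi_\xi(d_0)\neq\Phi_\xi(d_1)$ for every good pair $\langle d_0,d_1\rangle$ whose entries extend $s_\xi$.

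Otherwise, some initial segments $\langle t_0,t_1\rangle$ of the pair force equality. Let $d,d'\supseteq t_0$ be good, and let $d''\supseteq t_1$ be $\mathbb C$-generic over $L[G]$. By the product lemma, $L[G][d'']$ is a $\mathbb P$-generic extension of both $M[d,d'']$ and $M[d',d'']$. So it satisfies $\Phi_\xi(d)=\Phi_\xi(d'')=\Phi_\xi(d')$, with $\Phi$ interpreted there. But $L[G]$ and $L[G][d'']$ are both $\mathbb P$-generic extensions of some $L[G_\gamma]$ containing $G_\beta,d,d'$. By homogeneity, $\Phi_\xi(d)=\Phi_\xi(d')$ holds in $L[G]$ too. Thus $\Phi_\xi(d_0)$ is the common value of $\Phi_\xi$ at all good extensions of $t_0$, and lies in $\OD(G_\beta)$. This contradicts $\Phi_\xi(d_0)\in X_\xi$ and proves the claim.

By the claim and Lemma~\ref{perfect}, the map $\langle\xi,z\rangle\mapsto\Phi_\xi(s_\xi{}^\frown d_z)$ is an injection of $I\times K$ into $X\setminus X'$, and it belongs to $\mathcal N_0$. Hence $X\approx^\ast X'+(I\times K)$.
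\end{proof}

\begin{theorem}\label{ind}
If $\ZF$ is consistent, then $\ZF+\DC_\kappa+\ACWO+\neg\WPP$ neither proves nor refutes that surjective cardinals form a cardinal algebra.
\end{theorem}
\begin{proof}
By Lemma~\ref{choice}, both models satisfy this theory and $\DC_{\omega_1}$. In $\mathcal N_1$, surjective cardinals do not form a cardinal algebra, by Lemma~\ref{fail} and Theorem~\ref{main}.

In $\mathcal N_0$ we have $\omega\leqslant K\approx2K$, so Lemma~\ref{classify} gives $2X\approx^\ast X$ for every infinite $X$. Hence $X\approx^\ast Y+X$ whenever $X$ is infinite and $Y\les X$. As $\SP$ is trivial for finite $X$, it holds in $\mathcal N_0$, and Theorem~\ref{main} applies.
\end{proof}

\section{Concluding remarks}

Over $\ZF+\DC_{\omega_1}$, Truss's statement is thus equivalent to the summand principle. It follows from $\WPP$, does not imply $\WPP$, and is not decided by $\ACWO$.

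The main question left open is whether $\mathsf H$ is needed in Theorems~\ref{main} and~\ref{pp}. A model of $\WPP+\neg\PP$, if there is one, must satisfy $\ACWO$, violate $\DC_{\omega_1}$, and have no well-ordering of the reals. The arguments of Sections~\ref{laws} and~\ref{char} also work in the presence of atoms, and the reals can be well-ordered in every permutation model. So both equivalences hold in every permutation model of $\DC$, and the method of \cite{JS} cannot produce a counterexample.

In the model $\mathcal N_0$, the summand principle holds because $2\mathfrak a=^\ast\mathfrak a$ for every infinite cardinal $\mathfrak a$. It would be interesting to know whether $\SP$ is strictly weaker than this statement.

\begin{thebibliography}{99}

\bibitem{BM} B.~Banaschewski and G.~H.~Moore, \emph{The dual Cantor--Bernstein theorem and the partition principle}, Notre Dame J. Formal Logic 31 (1990), 375--381.

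\bibitem{Rao} K.~P.~S.~Bhaskara Rao and R.~M.~Shortt, \emph{Weak cardinal algebras}, Ann. New York Acad. Sci. 659 (1992), 156--162.

\bibitem{Hig} M.~Higasikawa, \emph{Partition principles and infinite sums of cardinal numbers}, Notre Dame J. Formal Logic 36 (1995), 425--434.

\bibitem{Jech1973} T.~Jech, \emph{The Axiom of Choice}, North-Holland, Amsterdam, 1973.

\bibitem{Jech2003} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{JS} J.~Jin and G.~Shen, \emph{A note on surjective cardinals}, arXiv:2408.04287.

\bibitem{OpenAI} OpenAI, \emph{The Partition Principle does not imply Choice}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Schlicht} P.~Schlicht, \emph{Perfect subsets of generalized Baire spaces and long games}, J. Symb. Log. 82 (2017), 1317--1355.

\bibitem{Tarski} A.~Tarski, \emph{Cardinal Algebras}, Oxford University Press, New York, 1949.

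\bibitem{Truss1974} J.~Truss, \emph{Models of set theory containing many perfect sets}, Ann. Math. Logic 7 (1974), 197--219.

\bibitem{Truss1984} J.~Truss, \emph{Cancellation laws for surjective cardinals}, Ann. Pure Appl. Logic 27 (1984), 165--207.

\bibitem{Wehrung} F.~Wehrung, \emph{Injective positively ordered monoids I}, J. Pure Appl. Algebra 83 (1992), 43--82.

\end{thebibliography}

\end{document}
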